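\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\bm{1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Sw}{\mathsf{S}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Does the bunkbed inequality survive\\ near the Ising point?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bunkbed inequality says that a vertex of $G\,\square\,K_2$ is at least as
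likely to be connected to a given vertex in its own layer as to the copy of that
vertex in the other layer. For the random-cluster model with cluster weight $Q$,
H\"aggstr\"om proved it at the Ising point $Q=2$. Gladkov, Pak and Zimin
disproved it at $Q=1$, and their counterexample was later extended to
$0.56<Q<1.43$. We show that the inequality fails for every non-integer $Q$ with
$0<Q<3+\sqrt3$, and for every value of the edge parameter. Hence $Q=2$ is the
only value in $(0,3)$ at which it holds, and it does not hold throughout
$Q\ge2$. The proof expresses the flow polynomial of any Eulerian graph as a limit
of bunkbed differences. We then show that such flow polynomials take negative
values, using a transfer matrix with a large negative eigenvalue that cannot be
seen at integer $Q$.
\end{abstract}

\section{Introduction}\label{sec.intro}

Let $G$ be a finite graph. The \emph{bunkbed graph} $G\,\square\,K_2$ consists of
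two copies of $G$, together with a vertical edge $x_0x_1$ between the two copies
of each vertex $x$. For $0<p<1$ and real $Q>0$, the \emph{random-cluster measure}
$\Prob_{p,Q}$ gives an edge subset $A$ a probability proportional to
$v^{|A|}Q^{k(A)}$. Here $v=p/(1-p)$, and $k(A)$ is the number of components of
the spanning subgraph with edge set $A$ \cite{FK,Grimmett}. The case $Q=1$ is
bond percolation, while $Q=2$ corresponds to the Ising model.

It is natural to expect that changing layers makes a connection less likely. For
each $Q$, this expectation is the following statement.

\begin{conjecture}[Bunkbed conjecture at $Q$]\label{conj.bb}
For every finite graph $G$, all vertices $x,y$ of $G$, and all $0<p<1$,
\begin{equation}\label{eq.bb}
\Prob_{p,Q}(x_0\leftrightarrow y_0)\;\ge\;\Prob_{p,Q}(x_0\leftrightarrow y_1)\,.
\end{equation}
\end{conjecture}

The conjecture for $Q=1$ goes back to Kasteleyn (see \cite{BK}). It was proved
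for complete graphs \cite{HL}, and for any fixed graph when $p$ is close enough
to $1$ \cite{HKN}. H\"aggstr\"om considered the random-cluster version and
settled one case in full.

\begin{theorem}[H\"aggstr\"om \cite{Haggstrom}]\label{theo.H}
Conjecture~\ref{conj.bb} is true for $Q=2$.
\end{theorem}

The percolation case went the other way. Hollom \cite{Hollom} found a
counterexample for hypergraphs, and his hyperedges were then simulated by long
fans.

\begin{theorem}[Gladkov--Pak--Zimin \cite{GPZ}]\label{theo.GPZ}
Conjecture~\ref{conj.bb} is false for $Q=1$.
\end{theorem}

This leaves the problem of deciding for which $Q$ the conjecture holds. Ayyer,
Linusson and Ravichandran \cite{ALR} extended several of the positive results to
general $Q$, and showed that the construction of \cite{GPZ} gives
counterexamples for $0.56<Q<1.43$. We know of no published counterexample outside
that interval. These results leave room for a threshold picture, in which
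\eqref{eq.bb} holds for all $Q\ge2$, or at least on some interval containing $2$.

We show that this picture is wrong. Our main result is:

\begin{theorem}\label{theo.main}
Let $0<Q<3+\sqrt3\approx4.732$ be a real number that is not an integer, and let
$0<p<1$. Then there are a connected simple bipartite graph $G$ and vertices $x,y$
of $G$ such that
\[
\Prob_{p,Q}(x_0\leftrightarrow y_0)\;<\;\Prob_{p,Q}(x_0\leftrightarrow y_1)\,.
\]
\end{theorem}

With Theorems~\ref{theo.H} and~\ref{theo.GPZ}, this gives a complete answer below
$Q=3$.

\begin{corollary}\label{cor.main}
For $0<Q<3$, Conjecture~\ref{conj.bb} is true if and only if $Q=2$.
\end{corollary}

For $Q>1$ the counterexamples come from the flow polynomial $\Phi_H(Q)$. Call a
graph \emph{even} if all its degrees are even, with loops and multiple edges
allowed.

\begin{theorem}\label{theo.flow}
\mbox{}
\begin{itemize}
\item[(a)] Let $Q>1$, and suppose that $\Phi_H(Q)<0$ for some even graph $H$.
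Then, for every $0<p<1$, inequality \eqref{eq.bb} fails for some connected simple
bipartite graph.
\item[(b)] For every non-integer $Q\in(1,3+\sqrt3)$ there is an even graph $H$
with $\Phi_H(Q)<0$.
\end{itemize}
\end{theorem}

\noindent
{\bf Remarks.} 1. The graphs in Theorem~\ref{theo.main} can be taken to have
arbitrarily large girth. For $Q<2$ they are explicit, and become forests when
three vertices are deleted. For $Q>2$ our proof shows existence and gives no
bound on their size.

2. We do not decide Conjecture~\ref{conj.bb} for integers $Q\ge3$, or for any
$Q\ge3+\sqrt3$. Theorem~\ref{theo.flow}(a) cannot apply at an integer, where
$\Phi_H(Q)$ counts nowhere zero flows.

\medskip

The idea behind Theorem~\ref{theo.flow}(b) is due to Jacobsen and Salas
\cite{JS}. They computed flow polynomials of non-planar strips with a transfer
matrix acting on set partitions without unmarked singletons. For wide enough
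strips they found that the dominant eigenvalue near $Q=5$ has an amplitude
vanishing at $Q=5$. That eigenvalue does not affect the number of flows, yet it
determines the sign of the flow polynomial on both sides of the integer.

Their graphs are cubic, and their eigenvalues were found by computer. We need
even graphs and strips of unbounded width. We therefore average the transfer
matrix over all positions of a single vertex of degree four. After a change of
signs the averaged matrix has non-negative off-diagonal entries, so the
Perron--Frobenius theorem locates the eigenvalue we need. No machine computation
is involved. The graphs used for Theorem~\ref{theo.flow}(a), which consist of a
long path attached to a set of hubs, generalise those of \cite{Hollom,GPZ}.

Section~\ref{sec.flow} collects standard facts about flows and Potts spins.
Section~\ref{sec.bb} relates the bunkbed difference to flow polynomials. In
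Section~\ref{sec.tm} we construct the averaged transfer matrix, and in
Section~\ref{sec.neg} we use it to find negative values of flow polynomials.
Theorems~\ref{theo.main} and~\ref{theo.flow} are proved in
Section~\ref{sec.res}. Two lemmas about the transfer matrix are proved in
Appendix~\ref{app}.

\section{Flow polynomial and Potts spins}\label{sec.flow}

Throughout the paper we write
\[
d\;=\;Q-1\,.
\]
The flow polynomial of a graph $H=(V,E)$ is
\begin{equation}
\Phi_H(Q)\;=\;\sum_{A\subseteq E}(-1)^{|E|-|A|}\,Q^{c(A)}\,,
\end{equation}
where $c(A)=|A|-|V|+k(A)$ is the cyclomatic number \cite{Tutte}. It is
multiplicative over components, vanishes when there is a bridge, and is unchanged
by subdividing an edge. A loop contributes a factor $d$. For any other edge $e$,
\begin{equation}\label{eq.dc}
\Phi_H\;=\;\Phi_{H/e}-\Phi_{H\setminus e}\,.
\end{equation}

When $Q$ is a positive integer, we can use spins
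$\sigma\colon V\to\{1,\ldots,Q\}$. Expanding the product gives
\begin{equation}\label{eq.flowspin}
\sum_\sigma\ \prod_{ij\in E}\big(Q\,\delta(\sigma_i,\sigma_j)-1\big)
\;=\;Q^{|V|}\,\Phi_H(Q)\,.
\end{equation}

On the bunkbed graph, define the \emph{bunkbed difference}
\begin{equation}
B\;=\;\sum_A v^{|A|}Q^{k(A)}
\big(1[x_0\leftrightarrow y_0]-1[x_0\leftrightarrow y_1]\big)\,.
\end{equation}
It is a polynomial in $Q$, and \eqref{eq.bb} says that $B\ge0$. The same
expansion gives
\begin{equation}\label{eq.bbspin}
\sum_\sigma\big(\delta(\sigma_{x_0},\sigma_{y_0})-\delta(\sigma_{x_0},\sigma_{y_1})\big)
\prod_{ij}\big(1+v\,\delta(\sigma_i,\sigma_j)\big)\;=\;\frac{Q-1}{Q}\,B\,,
\end{equation}
where the product is over the edges of $G\,\square\,K_2$.

A product of Kronecker deltas, summed over all spins, is a power of $Q$. All the
spin sums below are therefore rational functions of $Q$. We shall prove
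identities between them for integers $Q\ge3$, and then use these identities at
real $Q$. Limits and inequalities are considered only after this continuation.

\section{Transfer matrix for the bunkbed difference}\label{sec.bb}

\subsection{Graphs defined by words}

Let $w=t_1t_2\cdots t_m$ be a word, and let $T$ be the set of its letters, which
we call \emph{hubs}. For positive integers $M$ and $K$, the graph $G(w,M,K)$
consists of:
\begin{itemize}
\item a path $z_0z_1\cdots z_{(m+1)M}$, whose ends are $x=z_0$ and
$y=z_{(m+1)M}$;
\item the hubs, with an edge from $z_{iM}$ to $t_i$ for $1\le i\le m$;
\item $K$ leaves attached to each hub.
\end{itemize}
This graph is simple and connected, and has no cycle shorter than $M+2$. It is
bipartite when $M$ is even.

For a non-empty set $J=\{i_1<\cdots<i_k\}\subseteq\{1,\ldots,m\}$, let $H(w,J)$
be the even graph on $T$ with edges
$t_{i_1}t_{i_2},\,t_{i_2}t_{i_3},\ldots,t_{i_k}t_{i_1}$. Define the polynomial
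\begin{equation}\label{eq.Psi}
\Psi_w(Q,r)\;=\;Q^{|T|}\Big(Q-1+\sum_{J\ne\varnothing}r^{|J|}\,\Phi_{H(w,J)}(Q)\Big)\,.
\end{equation}

At integer $Q$ this polynomial is a sum of traces. Let $e_1,\ldots,e_Q$ be the
standard basis of $\R^Q$, and let $\one$ be their sum. Put $u_a=e_a-\one/Q$, and
regard $N_a=Q\,u_au_a^{\top}$ as an operator on $\one^\perp$. Since
$Q\,u_a\cdot u_b=Q\delta(a,b)-1$, Eq.~\eqref{eq.flowspin} gives
\begin{equation}\label{eq.Psitrace}
\Psi_w(Q,r)\;=\;\sum_{\sigma\colon T\to\{1,\ldots,Q\}}
\tr\,\prod_{i=1}^m\big(1+rN_{\sigma(t_i)}\big)\,.
\end{equation}

Let $w^{(n)}$ be the word obtained by replacing each letter of $w$ with $n$
consecutive copies of itself. As $N_a^2=dN_a$, we obtain
\begin{equation}\label{eq.repeat}
\Psi_{w^{(n)}}(Q,r)\;=\;\Psi_w(Q,r_n)\,,\qquad r_n=\frac{(1+dr)^n-1}{d}\,.
\end{equation}

\subsection{The antisymmetric sector}

\begin{lemma}\label{lem.reduction}
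Let $Q>0$ and $v>0$, and put $r=v/(Q+v)$. Suppose that $(Q-1)\Psi_w(Q,r)<0$. Then
for every sufficiently large $M$ there is a $K$ such that $B<0$ for $G(w,M,K)$.
\end{lemma}

\begin{proof}
We first remove the leaves. In the bunkbed graph, each leaf at a hub $t$ gives a
path of length three between the two copies of $t$. Summing over its two inner
spins gives the factor $\kappa+v^3\delta$, where $\kappa=Q^2+3Qv+3v^2$ and
$\delta$ compares the two spins of $t$. Including the vertical edge, the total
factor at $t$ is
\[
C_K\big(\delta+\eta_K(1-\delta)\big)\,,\qquad
C_K=(1+v)(\kappa+v^3)^K\,,\qquad \eta_K=\kappa^K/C_K\,.
\]
Thus \eqref{eq.bbspin} equals $C_K^{|T|}$ times a polynomial in $\eta_K$ and $Q$
whose coefficients do not depend on $K$. For real $Q>0$ we have $\eta_K\to0$, and
so
\begin{equation}\label{eq.Klimit}
\lim_{K\to\infty}C_K^{-|T|}\,\frac{Q-1}{Q}\,B\;=\;Z_M(Q)\,.
\end{equation}
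Here $Z_M$ is the spin sum \eqref{eq.bbspin} for the graph with no leaves in
which the two copies of each hub are identified and the edge between them is
omitted.

To compute $Z_M$, take $Q$ to be an integer and fix the hub spins $\sigma$. The
two copies of the path are described by operators on $\R^Q\otimes\R^Q$:
\begin{itemize}
\item an edge of the path gives $A\otimes A$, where $A=\one\one^{\top}+v$;
\item an edge to a hub of spin $a$ gives $F_a\otimes F_a$, where
$F_a=1+v\,e_ae_a^{\top}$;
\item a vertical edge multiplies $e_a\otimes e_b$ by $1+v\,\delta(a,b)$.
\end{itemize}
Let $\mathcal T_\sigma$ be the product of these operators in order along the
path. Then
\[
Z_M\;=\;\sum_\sigma\sum_{a=1}^Q\,(e_a\otimes\one)\cdot
\mathcal T_\sigma\,(e_a\otimes\one-\one\otimes e_a)\,.
\]
Every operator commutes with the exchange of the two factors, so we may restrict
to antisymmetric tensors. On these, the vertical edges act as the identity.

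The map $\iota\phi=(\phi\otimes\one-\one\otimes\phi)/\sqrt{2Q}$ embeds
$\one^\perp$ isometrically in the antisymmetric tensors. Since
$\sum_au_au_a^{\top}$ is the identity on $\one^\perp$,
\[
Z_M\;=\;Q\sum_\sigma\tr\big(\iota^{\top}\mathcal T_\sigma\,\iota\big)\,.
\]
On antisymmetric tensors, the projector $\Pi=\iota\iota^{\top}$ agrees with
$(\one\one^{\top}\otimes1+1\otimes\one\one^{\top})/Q$. The operator $A\otimes A$
has eigenvalue $v(Q+v)$ on the image of $\Pi$ and eigenvalue $v^2$ on its kernel.
Hence
\[
(A\otimes A)^M\;=\;[v(Q+v)]^M\,\big(\Pi+r^M(1-\Pi)\big)\,.
\]
It follows that
\begin{equation}\label{eq.ZM}
Z_M\;=\;Q\,[v(Q+v)]^{(m+1)M}\sum_{j=0}^{m+1}g_j(Q)\,r^{jM}\,,
\end{equation}
where the $g_j$ are Laurent polynomials in $Q$ that do not depend on $M$.

The term $g_0$ is obtained by taking $\Pi$ in every segment. For
$\phi,\psi\in\one^\perp$,
\begin{align*}
\iota\phi\cdot(F_a\otimes F_a)\,\iota\psi
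&=\frac1Q\Big[(Q+v)(\phi\cdot\psi+v\phi_a\psi_a)-v^2\phi_a\psi_a\Big]\\
&=\frac{Q+v}{Q}\;\phi\cdot(1+rN_a)\psi\,.
\end{align*}
By \eqref{eq.Psitrace}, $g_0=(1+v/Q)^m\,\Psi_w(Q,r)$.

Now return to the given real $Q$, for which $0<r<1$. By \eqref{eq.ZM} and the
hypothesis, $(Q-1)Z_M<0$ for all large $M$. For each such $M$,
Eq.~\eqref{eq.Klimit} gives $B<0$ when $K$ is large.
\end{proof}

\section{Transfer matrix for flow polynomials}\label{sec.tm}

In this section and the next, $Q>2$ is a fixed real number that is not an
integer.

\subsection{Poles and partitions}

An \emph{$L$-pole} is a graph with $L$ additional half-edges, or \emph{legs},
labelled $1,\ldots,L$ and each attached to a vertex. It is \emph{even} if all its
degrees, counting legs, are even. Two $L$-poles $U,U'$ can be glued by joining
legs with equal labels into edges. We write $\langle U,U'\rangle$ for the flow
polynomial of the resulting graph at $Q$.

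For a set partition $\pi$ of $\{1,\ldots,L\}$, let $\X_\pi$ be the pole that has
no edges and has one vertex for each block, carrying the legs in that block. If
$\pi$ has a singleton, then gluing $\X_\pi$ to any pole creates a bridge, and we
set $\X_\pi=0$. Let $\VV_L$ be the real vector space whose basis is the set of
$\X_\pi$ with $\pi$ free of singletons. We extend $\langle\cdot,\cdot\rangle$
bilinearly to $\VV_L$.

\begin{lemma}\label{lem.gram}
The form $\langle\cdot,\cdot\rangle$ on $\VV_L$ is non-degenerate.
\end{lemma}

This is a version of the known semisimplicity of the partition algebra at
non-integer $Q$ \cite{MS,HR}. A short proof is included in Appendix~\ref{app}.

Applying \eqref{eq.dc} and the loop rule to all edges of a pole $U$ gives a
vector of $\VV_L$. This vector can be substituted for $U$ in any graph without
changing the flow polynomial. It is unique by Lemma~\ref{lem.gram}, and we
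identify $U$ with it. Every way of gluing poles together then defines a
multilinear map between the corresponding spaces.

\subsection{Four legs and the Markov trace}

The space $\VV_4$ has the basis
\[
\X=\X_{1234}\,,\qquad \I=\X_{13|24}\,,\qquad \Sw=\X_{14|23}\,,\qquad
\E=\X_{12|34}\,.
\]
Put $\Sigma=\I+\Sw+\E$. We multiply two $4$-poles by joining legs $3,4$ of the
first to legs $1,2$ of the second. Then $\I$ is the identity, $\Sw^2=\I$, and
\eqref{eq.dc} gives
\[
\X^2=(d-1)\X+\E\,,\qquad \X\E=\E^2=d\,\E\,,\qquad \Sw\X=\X\,,\qquad \Sw\E=\E\,.
\]
This algebra is commutative, and has the orthogonal idempotents
\[
\omega_0=\frac{\E}{d}\,,\qquad \omega_1=\frac{\X-\E}{d-1}\,,\qquad
\omega_2=\frac{\I+\Sw}2-\omega_0-\omega_1\,,\qquad \omega_3=\frac{\I-\Sw}2\,.
\]
The Markov trace $\Tr U=\langle U,\I\rangle$ closes a pole into a ring. From
$\Tr\I=\Tr\X=d^2$ and $\Tr\Sw=\Tr\E=d$ we find
\begin{equation}\label{eq.amp}
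\Tr\omega_0=1\,,\qquad \Tr\omega_1=Q-1\,,\qquad \Tr\omega_2=\frac{Q(Q-3)}2\,.
\end{equation}
These are the first three of the amplitudes used in \cite{JS}.

Call $U\in\VV_4$ \emph{symmetric} if it is invariant under all permutations of
the legs. This means that $U=\alpha\X+\beta\Sigma$ for some real $\alpha,\beta$.
In that case $U=\lambda_0\omega_0+\lambda_1\omega_1+\lambda_2\omega_2$, where
\begin{equation}\label{eq.lambda}
\lambda_0=d\alpha+(d+2)\beta\,,\qquad \lambda_1=(d-1)\alpha+2\beta\,,\qquad
\lambda_2=2\beta\,.
\end{equation}
The three eigenvalues satisfy
\begin{equation}\label{eq.relation}
2(d-1)\lambda_0-2d\lambda_1\;=\;Q(Q-3)\lambda_2\,.
\end{equation}
By symmetry, $\langle U,\Sigma\rangle=3\Tr(U\E)$ and
$\langle U,\X\rangle=\Tr(U\X)$. Therefore
\begin{equation}\label{eq.pairings}
\langle U,\Sigma/3\rangle=d\lambda_0\,,\qquad
\langle U,\X\rangle=d\lambda_0+d(d-1)\lambda_1\,.
\end{equation}

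\subsection{A large negative eigenvalue}

Let $W\in\VV_4$ and $1\le i<j\le L$. The operator $W_{ij}$ on $\VV_L$ joins legs
$1,2$ of $W$ to legs $i,j$ of a pole, and then gives legs $3,4$ of $W$ the labels
$i,j$. Our transfer matrix is
\begin{equation}
\T_L(W)\;=\;\binom L2^{-1}\sum_{i<j}W_{ij}\,.
\end{equation}
Thus $\T_L(W)^n$ builds a strip of width $L$ containing $n$ copies of $W$, each
placed on an independent uniformly random pair of lines. We shall apply it to
\begin{equation}
W_\epsilon\;=\;\X-\epsilon\Sigma\,.
\end{equation}

\begin{lemma}\label{lem.eigen}
Let $0\le\epsilon<1/d$ and $\delta>0$. For all sufficiently large $L$, the matrix
$\T_L(W_\epsilon)$ has a real eigenvalue that is at most
$-(3+2\epsilon)+\delta$.
\end{lemma}

The proof is given in Appendix~\ref{app}.

\medskip

\noindent
{\bf Remarks.} 1. By Lemma~\ref{lem.gram}, the numbers
$\langle\X_\rho,\T_L(W)^n\X_\pi\rangle$ are the entries of the product of a fixed
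invertible matrix with $\T_L(W)^n$. So if all of them are $O(\theta^n)$, then
every eigenvalue of $\T_L(W)$ has modulus at most $\theta$.

2. This step is where we need $Q$ to be non-integer. At integer $Q$ the spin
representation makes each operator $\X_{ij}$ positive semidefinite. Negative
eigenvalues of $\T_L(\X)$ then have zero amplitude in every flow polynomial.

\section{Negative values of flow polynomials}\label{sec.neg}

Both arguments in this section are by contradiction. If flow polynomials were
non-negative at $Q$, then their growth along a strip would be too slow to allow
the eigenvalue of Lemma~\ref{lem.eigen}.

\subsection{Arbitrary graphs}

We begin with an auxiliary statement in which the degrees are unrestricted. For
$Q<4$ it follows from the flow polynomials of $K_4$ and the Petersen graph, and
examples with real flow roots beyond $4$ appear in \cite{HPR,JS}.

\begin{lemma}\label{lem.all}
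If $2<Q<5$ and $Q$ is not an integer, then $\Phi_H(Q)<0$ for some graph $H$.
\end{lemma}

\begin{proof}
Suppose not. Then \eqref{eq.dc} gives $\Phi_H\le\Phi_{H/e}$ for each non-loop
edge $e$. Contracting a maximal forest, we obtain $0\le\Phi_H(Q)\le d^{\,c(E)}$
for every graph $H=(V,E)$.

By \eqref{eq.dc}, the vector $\X-\I$ is the pole with two adjacent vertices, one
carrying legs $1,3$ and the other legs $2,4$. Hence
$\langle\X_\rho,\T_L(\X-\I)^n\X_\pi\rangle$ is an average of flow polynomials.
Each graph in this average has $3n+L$ edges, $2n+|\pi|+|\rho|$ vertices and at
most $|\pi|$ components, so its cyclomatic number is at most $n+L$.

It follows that all eigenvalues of $\T_L(\X-\I)=\T_L(\X)-1$ have modulus at most
$d<4$. For large $L$ this contradicts Lemma~\ref{lem.eigen} with $\epsilon=0$.
\end{proof}

\subsection{Even graphs}

\begin{proposition}\label{prop.even}
If $2<Q<3+\sqrt3$ and $Q$ is not an integer, then $\Phi_H(Q)<0$ for some even
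graph $H$.
\end{proposition}

Fix such a $Q$. For the rest of this section we assume, for a contradiction, that
\begin{equation}\label{eq.assume}
\Phi_H(Q)\;\ge\;0\qquad\text{for every even graph $H$.}
\end{equation}

Let $\CC\subseteq\VV_4$ be the closed convex cone generated by the even
$4$-poles. It contains $\X,\I,\Sw,\E$, and it is invariant under permutations of
the legs. Consider a network made by gluing elements of $\CC$ and even poles. By
multilinearity and continuity, such a network lies in $\CC$ if it has four free
legs, and has a non-negative value if it has none.

\begin{lemma}\label{lem.cone}
Under \eqref{eq.assume}, every symmetric $U\in\CC$ has $\lambda_0\ge0$ and
$\lambda_1\le\lambda_0$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq.pairings}. Suppose that
$\lambda_1>\lambda_0$. If $\lambda_1=\lambda_2$, then $\alpha=0$ and
$\lambda_0=(d+2)\beta\ge2\beta=\lambda_1$, which is impossible. Two cases remain.

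\emph{Case 1: $\lambda_2>\lambda_1$.} The left side of \eqref{eq.relation} is
negative and $\lambda_2>0$, so $Q<3$. By \eqref{eq.amp},
\[
\Tr U^n\;=\;\lambda_0^n+(Q-1)\lambda_1^n+\frac{Q(Q-3)}2\,\lambda_2^n\,.
\]
This is negative for large $n$, contrary to \eqref{eq.assume}.

\emph{Case 2: $\lambda_2<\lambda_1$.} Choose $s>0$ so small that
$1+s\lambda_2>0$. The element $\I+sU$ of $\CC$ has positive eigenvalues, and
$1+s\lambda_1$ is strictly the largest. Therefore
$(\I+sU)^n/(1+s\lambda_1)^n\to\omega_1$, and so $\X-\E\in\CC$.

The vector $\X-\E$ is the pole with two adjacent vertices, one carrying legs
$1,2$ and the other legs $3,4$. Take any graph $H=(V,E)$. Replace each edge by a
copy of this pole, attaching legs $1,2$ at one end of the edge and legs $3,4$ at
the other. The vertices of $H$ now have even degree, so the network has a
non-negative value.

Each new vertex has degree three and is joined to a vertex of $H$ by a double
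edge. By \eqref{eq.dc}, shrinking this double edge to a point extracts a factor
$d-1$. The value of the network is thus $(d-1)^{2|E|}\Phi_H(Q)$. We conclude that
$\Phi_H(Q)\ge0$ for all graphs $H$, contrary to Lemma~\ref{lem.all}.
\end{proof}

Define
\begin{equation}
R\;=\;\sup\Big\{\,1+(d-1)\frac{\lambda_1}{\lambda_0}\;\colon\;
U\in\CC\text{ symmetric},\ \lambda_0>0\,\Big\}\,.
\end{equation}
By Lemma~\ref{lem.cone}, we have $R\le d$. Moreover,
\begin{equation}\label{eq.split}
\langle U,\X\rangle\;\le\;R\,\langle U,\Sigma/3\rangle
\qquad\text{for every }U\in\CC\,.
\end{equation}
Indeed, neither side changes when $U$ is averaged over the permutations of its
legs. For symmetric $U$ the inequality follows from \eqref{eq.pairings}, using
Lemma~\ref{lem.cone} when $\lambda_0=0$.

\begin{lemma}\label{lem.growth}
Under \eqref{eq.assume}, if $0\le\epsilon<1/d$ and $W_\epsilon\in\CC$, then
$R\ge3+5\epsilon$.
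\end{lemma}

\begin{proof}
Put $\theta=R-3\epsilon$. By \eqref{eq.split},
\begin{equation}\label{eq.replace}
0\;\le\;\langle U,W_\epsilon\rangle\;\le\;\theta\,\langle U,\Sigma/3\rangle
\qquad\text{for every }U\in\CC\,.
\end{equation}
Taking $U=\X$ shows that $\theta\ge0$.

Let $L$ be even, and let $U_0,U_1$ be even $L$-poles. Consider a strip between
$U_0$ and $U_1$ made of copies of $W_\epsilon$ and $\Sigma/3$. Removing any one
copy leaves an element of $\CC$. We may therefore apply \eqref{eq.replace} to the
copies of $W_\epsilon$ one at a time, and obtain
\begin{equation}\label{eq.compare}
0\;\le\;\langle U_1,\T_L(W_\epsilon)^nU_0\rangle
\;\le\;\theta^n\,\langle U_1,\T_L(\Sigma/3)^nU_0\rangle\,.
\end{equation}

The strip on the right is built by inserting a random one of $\I,\Sw,\E$ at each
step. It consists of paths that pair up the $2L$ legs of $U_0$ and $U_1$,
together with some number $\nu$ of disjoint cycles. There are finitely many
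pairings, so the flow polynomial is $O(d^{\,\nu})$, uniformly in $n$.

A step creates a cycle only if the two chosen lines are the ends of a single path
in the strip built so far. There are at most $L/2$ such pairs. Whatever the
earlier steps were, the probability of creating a cycle is therefore at most
$1/(L-1)$. Hence the expectation of $d^{\,\nu}$ is at most $b_L^{\,n}$, where
$b_L=1+(d-1)/(L-1)$. The middle term of \eqref{eq.compare} is thus
$O\big((\theta b_L)^n\big)$.

The even poles span $\VV_L$. To see this, note that any partition $\pi$ has an
even number of odd blocks, and group these in pairs. By \eqref{eq.dc}, the two
vertices of a pair can be replaced by the single merged vertex, minus the two
vertices joined by an edge. Both terms have even degrees, so $\X_\pi$ is a linear
combination of even poles.

Consequently, all eigenvalues of $\T_L(W_\epsilon)$ have modulus at most
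$\theta b_L$. Letting $L\to\infty$ in Lemma~\ref{lem.eigen} gives
$3+2\epsilon\le\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.even}]
Since $W_0=\X\in\CC$, Lemma~\ref{lem.growth} gives $3\le R\le d$. This is already
a contradiction if $Q<4$.

Suppose now that $3<d<2+\sqrt3$. For $0\le\epsilon\le1/d$, the vector
$W_\epsilon$ has $\lambda_0=d-(d+2)\epsilon>0$, and its value of
$1+(d-1)\lambda_1/\lambda_0$ is
\[
f(\epsilon)\;=\;1+(d-1)\,\frac{d-1-2\epsilon}{d-(d+2)\epsilon}\,.
\]
Its derivative is
\[
f'(\epsilon)\;=\;\frac{(d-1)(d-2)(d+1)}{\big(d-(d+2)\epsilon\big)^2}\,,
\]
so $f$ is increasing and convex on $[0,1/d]$. At the endpoints,
\[
f(0)\;=\;d-1+\frac1d\;<\;3\,,\qquad f(1/d)\;=\;d\;<\;3+\frac5d\,.
\]
The first of these inequalities is where the bound $d<2+\sqrt3$ is needed. By
convexity,
\begin{equation}\label{eq.convex}
f(\epsilon)\;<\;3+5\epsilon\qquad\text{for }0\le\epsilon\le1/d\,.
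\end{equation}

As $3\le R\le d$, we have $R=f(\epsilon_*)$ for some $\epsilon_*\in(0,1/d]$. By
\eqref{eq.relation}, a symmetric vector with $\lambda_0>0$ is determined, up to a
positive factor, by the ratio $\lambda_1/\lambda_0$. The ratios attained in the
convex cone $\CC$ form an interval, which contains the ratio of $W_0$. It follows
that $W_\epsilon\in\CC$ for all $0\le\epsilon<\epsilon_*$.

Letting $\epsilon$ increase to $\epsilon_*$ in Lemma~\ref{lem.growth}, we get
$f(\epsilon_*)\ge3+5\epsilon_*$. This contradicts \eqref{eq.convex}, so
\eqref{eq.assume} is false.
\end{proof}

\section{Failure of the bunkbed inequality}\label{sec.res}

Fix $0<p<1$, and put $v=p/(1-p)$ and $r=v/(Q+v)$.

\subsection{The range $Q>1$}

\begin{proof}[Proof of Theorem~\ref{theo.flow}(a)]
By multiplicativity we may assume that $H$ is connected. Let $w$ be the cyclic
sequence of vertices visited by an Euler tour of $H$. By \eqref{eq.Psi}, the
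leading coefficient of $\Psi_w(Q,\cdot)$ is $Q^{|T|}\Phi_H(Q)<0$.

Since $d>0$, the numbers $r_n$ in \eqref{eq.repeat} tend to infinity. Hence
$\Psi_{w^{(n)}}(Q,r)<0$ for large $n$. Now apply Lemma~\ref{lem.reduction} with
$M$ even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.flow}(b)]
For $Q>2$ this is Proposition~\ref{prop.even}. For $1<Q<2$, let $H_n$ be the
triangle with each edge replaced by $2n$ parallel edges. By \eqref{eq.flowspin},
\[
Q^3\,\Phi_{H_n}(Q)\;=\;Q\,d^{\,6n}+3Q\,d^{\,2n+1}+Q(Q-1)(Q-2)\,.
\]
As $0<d<1$, this is negative for large $n$.
\end{proof}

\noindent
{\bf Remark.} The case $n=1$ provides a check. We have
$\Phi_{H_1}(Q)=(Q-1)(Q^3-5Q^2+10Q-7)$, and the real root of the cubic factor is
$1.430\ldots$. This agrees with the upper end of the interval found in
\cite{ALR}.

\subsection{The range $0<Q<1$}

Here the numbers $r_n$ stay bounded, so we choose the word differently.

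\begin{proposition}\label{prop.small}
If $0<Q<1$, there is a word $w$ on three letters such that
$(Q-1)\Psi_w(Q,r)<0$.
\end{proposition}

\begin{proof}
Put $g=1/(1-Q)$. Since $0<1+dr<1$, we have $r_n\to g$. By \eqref{eq.repeat}, it
is enough to find a word $w$ with $(Q-1)\Psi_w(Q,g)<0$. On the letters $o,s,t$,
take
\[
w_k\;=\;\big[(oso)^k\,(sts)^k\,(tot)^k\big]^2\,,
\]
where powers denote concatenation.

We compute first at integer $Q\ge3$. Let $\hat u_a$ be the unit vector in the
direction of $u_a$, so that $\hat u_a\cdot\hat u_b=g$ for $a\ne b$. Then
$P_a=1+gN_a$ is the orthogonal projector onto the complement of $\hat u_a$ in
$\one^\perp$. Put $\phi_{ab}=P_a\hat u_b$. This vector is zero if $a=b$.
Otherwise it equals $\hat u_b-g\hat u_a$, and its squared length is $1-g^2$. In
both cases $P_aP_bP_a=P_a-\phi_{ab}\phi_{ab}^{\top}$, and hence
\[
(P_aP_bP_a)^k\;=\;P_a-\gamma_k\,\phi_{ab}\phi_{ab}^{\top}\,,\qquad
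\gamma_k=1+g^2+\cdots+g^{2k-2}\,.
\]

By \eqref{eq.Psitrace}, $\Psi_{w_k}(Q,g)$ is therefore a polynomial of degree at
most six in $\gamma_k$. Its coefficients are polynomials in $Q$ and $g$ that do
not depend on $k$. Only assignments of three distinct spins $a,b,c$ contribute to
the coefficient of $\gamma_k^6$. For these, $\phi_{ab}\cdot\phi_{bc}=g^2(g-1)$,
so that coefficient is
\begin{equation}\label{eq.top}
Q(Q-1)(Q-2)\,g^{12}(g-1)^6\,.
\end{equation}

Now let $0<Q<1$. Then $g>1$, so $\gamma_k\to\infty$, and \eqref{eq.top} is
positive. Thus $(Q-1)\Psi_{w_k}(Q,g)<0$ for large $k$.
\end{proof}

For $0<Q<1$, Theorem~\ref{theo.main} follows from Proposition~\ref{prop.small}
and Lemma~\ref{lem.reduction}, again with $M$ even. For $Q>1$ it follows from
Theorem~\ref{theo.flow}.

\appendix
\section{Proofs of Lemmas~\ref{lem.gram} and~\ref{lem.eigen}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem.gram}]
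Consider the larger space with a basis vector $b_\pi$ for every partition $\pi$
of $\{1,\ldots,L\}$. Give it the form $(b_\pi,b_\rho)=Q^{|\pi\vee\rho|}$, where
$\pi\vee\rho$ is the finest common coarsening. At integer $Q$, we can represent
$b_\pi$ by the indicator of the spin assignments that are constant on the blocks
of $\pi$. The form is then the usual inner product.

Classifying spin assignments by their partition $\tau$ into colour classes gives
\[
Q^{|\pi\vee\rho|}\;=\;\sum_{\tau\ge\pi,\ \tau\ge\rho}Q(Q-1)\cdots(Q-|\tau|+1)\,.
\]
The Gram matrix is thus $\zeta\Lambda\zeta^{\top}$, where $\zeta$ is
unitriangular and $\Lambda$ is diagonal. The entries of $\Lambda$ are non-zero
when $Q$ is not an integer, so the form is non-degenerate.

Define the detach operator $D_i$ as follows. If $i$ is a singleton of $\pi$, then
$D_ib_\pi=Qb_\pi$. Otherwise $D_ib_\pi=b_{\pi'}$, where $\pi'$ is obtained by
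making $i$ a singleton. In the spin representation, $D_i$ sums over the $i$-th
spin. These operators commute, are self-adjoint, and satisfy $D_i^2=QD_i$. So
$P=\prod_i(1-D_i/Q)$ is a self-adjoint projector, and the form is non-degenerate
on its image.

If $\pi$ has a singleton, then $Pb_\pi=0$. Otherwise $Pb_\pi-b_\pi$ involves only
partitions with singletons. The vectors $Pb_\pi$ with $\pi$ free of singletons
therefore form a basis of the image. Finally, \eqref{eq.flowspin} gives
\[
(Pb_\pi,Pb_\rho)\;=\;(b_\pi,Pb_\rho)\;=\;
Q^{|\pi|+|\rho|-L}\,\langle\X_\pi,\X_\rho\rangle\,,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.eigen}]
We use the basis $\Y_\pi=(-1)^{|\pi|}\X_\pi$, and write
\[
-\T_L(W_\epsilon)\,\Y_\pi\;=\;\sum_{\pi'}\mathcal M(\pi,\pi')\,\Y_{\pi'}\,.
\]
We shall see that the off-diagonal entries of $\mathcal M$ are non-negative. For
such a matrix, if $\mathcal M\varphi\ge\theta\varphi$ for some positive vector
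$\varphi$, then $\mathcal M$ has a real eigenvalue that is at least $\theta$.
This is the Perron--Frobenius theorem \cite[Section~8.3]{HJ}, applied after
adding a large multiple of the identity.

Fix $\beta>0$. Our test vector is $\varphi(\pi)=h(\pi)\,e^{-\beta s(\pi)}$, where
\[
h(\pi)=\prod_{C\in\pi}(|C|-1)\,,\qquad s(\pi)=\sum_{C\in\pi}\binom{|C|}2\,.
\]
Both $\varphi(\pi)$ and $\Y_\pi$ vanish if $\pi$ has a singleton, so such
partitions may be kept in the formulas below. Fix $\pi$ without singletons. The
ratio $(\mathcal M\varphi)(\pi)/\varphi(\pi)$ is an average, over pairs $i<j$, of
the contributions of $-(W_\epsilon)_{ij}$. The terms $\epsilon\I$ and
$\epsilon\Sw$ have non-negative entries, and together they contribute exactly
$2\epsilon$. For $\X$ and $\E$ there are two cases.

\medskip

\emph{Case 1: $i$ and $j$ lie in different blocks}, of sizes $a+1$ and $b+1$
respectively. Apply \eqref{eq.dc} to the two edges created by $\X_{ij}$. This
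gives $\X_{ij}\X_\pi=\X_{\pi_1}-\X_{\pi_2}-\X_{\pi_3}+\X_{\pi_4}$, with the
following partitions:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clcc}
\hline
 & change made to $\pi$ & $ab\,h(\pi_k)/h(\pi)$ & $s(\pi_k)-s(\pi)$\\
\hline
$\pi_1$ & merge the two blocks & $a+b+1$ & $(a+1)(b+1)$\\
$\pi_2$ & move $i$ to the block of $j$ & $(a-1)(b+1)$ & $b-a+1$\\
$\pi_3$ & move $j$ to the block of $i$ & $(a+1)(b-1)$ & $a-b+1$\\
$\pi_4$ & make $\{i,j\}$ a new block & $(a-1)(b-1)$ & $1-a-b$\\
\hline
\end{tabular}
\end{center}
The number of blocks changes by $-1,0,0,1$ respectively. Hence
\[
-\X_{ij}\Y_\pi\;=\;\Y_{\pi_1}+\Y_{\pi_2}+\Y_{\pi_3}+\Y_{\pi_4}\,.
\]

The third column sums to $3ab$. The products of the last two columns sum to
$12ab$: rows $1$ and $4$ give $2ab+2(a+b)^2+2$, and rows $2$ and $3$ give
$2ab-2(a-b)^2-2$. By Jensen's inequality,
\[
\sum_{k=1}^4\frac{\varphi(\pi_k)}{\varphi(\pi)}\;\ge\;3e^{-4\beta}\,.
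\]

In the same way $\E_{ij}\Y_\pi=\Y_{\pi_4}+\Y_{\pi_5}$, where $\pi_5$ is obtained
from $\pi_1$ by making $\{i,j\}$ a new block. So all entries are non-negative,
and the pair contributes at least $3e^{-4\beta}+2\epsilon$.

\medskip

\emph{Case 2: $i$ and $j$ lie in the same block}, of size $k$. If $k=2$, then
$\X_{ij}\Y_\pi=\E_{ij}\Y_\pi=d\,\Y_\pi$. If $k\ge3$, let $\pi'$ be obtained by
making $\{i,j\}$ a new block. Then $\X_{ij}\X_\pi=(d-1)\X_\pi+\X_{\pi'}$ and
$\E_{ij}\X_\pi=d\,\X_{\pi'}$, so that
\[
-(W_\epsilon)_{ij}\Y_\pi\;=\;(1-d+2\epsilon)\,\Y_\pi+(1-\epsilon d)\,\Y_{\pi'}\,.
\]
The off-diagonal coefficient is positive, because $\epsilon<1/d$. For every $k$,
the pair contributes at least $-d$. Moreover,
\[
\frac{\varphi(\pi')}{\varphi(\pi)}\;=\;\frac{k-3}{k-1}\,e^{2\beta(k-2)}\,,
\]
which tends to infinity with $k$. So there is a $k_0$, depending only on $d$,
$\epsilon$ and $\beta$, such that the pair contributes at least $3+2\epsilon$
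whenever $k>k_0$.

\medskip

The proportion of pairs lying within a block of size at most $k_0$ is at most
$k_0/(L-1)$. We conclude that, for every $\pi$,
\[
\frac{(\mathcal M\varphi)(\pi)}{\varphi(\pi)}\;\ge\;
3e^{-4\beta}+2\epsilon-\frac{k_0\,(3+2\epsilon+d)}{L-1}\,.
\]
Choosing $\beta$ small and then $L$ large makes the right side at least
$3+2\epsilon-\delta$.
\end{proof}

\end{document}
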